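\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{satz}{Theorem}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MV}{\mathbf{MVal}}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\it #1.} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Fixed Points of Minkowski Valuations\\[1mm] without Evenness or Regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} It is shown that for every non-trivial continuous Minkowski valuation $\Phi$ of degree $2\le i\le n-1$ which intertwines rigid motions, other than a multiple of the projection body map, balls are the only solutions of $\Phi^2K=\alpha K$ in a Hausdorff neighborhood of the unit ball. No evenness, monotonicity or regularity of $\Phi$ and no smoothness of $K$ is assumed. The main step is a spectral gap for the generating functions of all such valuations, in all dimensions.
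\end{quote}

\section{Introduction}

Projection bodies are one of the basic constructions of the Brunn--Minkowski theory. Let $\K$ be the space of convex bodies (compact, convex sets) in $\R^n$, $n\ge3$, with the Hausdorff metric $d_H$. Let $\B$ be the unit ball and $h_K$ the support function of $K\in\K$. For $1\le i\le n-1$, the projection body of degree $i$ is given by
\[h_{\Pi_iK}(u)=V_i(K|u^\perp),\qquad u\in\Sp^{n-1},\]
where $V_i$ is the $i$th intrinsic volume. We write $\Pi=\Pi_{n-1}$.

Petty conjectured that ellipsoids minimize $V_n(\Pi K)/V_n(K)^{n-1}$; proofs have recently appeared in the preprints \cite{Chen} for $n=3$ and \cite{OAI} for $n\ge4$. The class reduction technique of Schneider \cite{Sch87} and Lutwak \cite{Lut} links this problem, and its analogues of lower degree, to the equation $\Pi_i^2K=\alpha K$. Ivaki \cite{Iv17,Iv18} proved that its solutions in a $C^2$ neighborhood of $\B$ are balls if $2\le i\le n-2$ and ellipsoids if $i=n-1$. For the latter case see also Saroglou and Zvavitch \cite{SZ}.

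The maps $\Pi_i$ belong to an infinite dimensional family. A \emph{Minkowski valuation} is a map $\Phi:\K\to\K$ with $\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$ whenever $K\cup L$ is convex. Let $\MV_i$ be the cone of continuous, translation invariant Minkowski valuations which are homogeneous of degree $i$ and commute with $\mathrm{SO}(n)$. Such a map is \emph{trivial} if its only value is $\{o\}$. Dorrek represented these maps by means of the area measures $S_i(K,\cdot)$.

\begin{theorem}[\cite{Dor}]\label{dorrek}
For $1\le i\le n-1$ and $\Phi\in\MV_i$, there is a unique $\mathrm{SO}(n-1)$ invariant $f\in L^1(\Sp^{n-1})$, orthogonal to the linear functions, such that $h_{\Phi K}=S_i(K,\cdot)\ast f$ for all $K\in\K$.
\end{theorem}

The function $f$ is called the \emph{generating function} of $\Phi$. Ortega-Moreno and Schuster \cite{OS} proved that for $2\le i\le n-1$, balls are the only solutions of $\Phi^2K=\alpha K$ in a $C^2$ neighborhood of $\B$, provided that $f$ is the support function of an origin-symmetric body of class $C^2_+$. For such bodies of class $C^\infty_+$, Ortega-Moreno \cite{OM} obtained local convergence of the iterates. Brauner and Ortega-Moreno \cite{BO1} extended the uniqueness theorem to all origin-symmetric bodies of revolution (with the exception of $\Pi$) and to the mean section operators. Most recently they covered all \emph{even} valuations \cite{BO2}, but for the equation $\Phi K=\alpha K$ only. All of these results concern $C^2$ neighborhoods.

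Our main theorem removes every assumption on the generating function, as well as the smoothness of $K$. If $K$ is not a point, let $\widehat K$ be its homothetic copy with Steiner point $o$ and mean width $2$.

\begin{satz}\label{main}
Let $2\le i\le n-1$ and let $\Phi\in\MV_i$ be non-trivial. There exists $\varepsilon>0$ such that the following holds whenever $K\in\K$ satisfies $d_H(\gamma K+x,\B)<\varepsilon$ for some $\gamma>0$ and $x\in\R^n$.
\begin{itemize}
\item[(a)] If $\Phi$ is not a multiple of $\Pi$, then $\widehat{\Phi^lK}\to\B$ exponentially fast as $l\to\infty$. In particular, if $\Phi^lK$ is homothetic to $K$ for some $l\ge1$, then $K$ is a Euclidean ball.
\item[(b)] If $\Phi$ is a multiple of $\Pi$ and $\Phi^2K$ is homothetic to $K$, then $K$ is an ellipsoid.
\end{itemize}
For $i\le n-2$, the number $\varepsilon$ can be chosen to depend on $n$ only.
\end{satz}

The identity map shows that degree $i=1$ cannot be included. By class reduction, Theorem \ref{main} gives the local form of the isoperimetric inequality conjectured for Minkowski valuations (see \cite[Conjecture 1]{OM}).

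\begin{coro}\label{iso}
For $\Phi$ and $K$ as in Theorem \ref{main} (a),
\[\frac{V_{i+1}(\Phi K)}{V_{i+1}(K)^i}\ge\frac{V_{i+1}(\Phi\B)}{V_{i+1}(\B)^i},\]
with equality if and only if $K$ is a ball.
\end{coro}

These statements are local. Whether balls are the only solutions among all bodies with interior points, for every $\Phi$ as in (a), is not decided here.

Let $a_k$ be the factor by which convolution with $f$ acts on spherical harmonics of degree $k$, and put
\begin{equation}\label{lam}
\lambda_k=\frac{(1-k)(k+n-1)}{n-1}\,\frac{a_k}{a_0}.
\end{equation}
If $\Phi\B=\B$, the numbers $i\lambda_k$ are the eigenvalues of the linearization of $\Phi$ at $\B$. The condition $i|\lambda_k|<1$ for $k\ge2$ is a hypothesis of the general criterion \cite[Theorem 6.1]{OS}. We show that it holds automatically, with a single exception.

\begin{satz}\label{gap}
For every $n\ge3$ there are $\theta_n<1$ and $C_n>0$ such that each non-trivial $\Phi\in\MV_i$, $2\le i\le n-1$, satisfies
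\[i|\lambda_k|\le\min\{\theta_n,\,C_nk^{-(i-1)/2}\}\quad\mbox{for }k\ge3,\qquad -\frac{i}{n-1}\le i\lambda_2\le\frac{n-i}{n-1}.\]
Moreover, $i\lambda_2=-1$ only if $\Phi$ is a multiple of $\Pi$.
\end{satz}

The difficulty is that $f$ need not be a support function, or even bounded, and that $\Phi$ need not be weakly monotone \cite{BO2}. We use only the convexity of $\Phi K$ for prisms and for bodies of revolution $K$. Estimating multipliers through special bodies is an idea of Schneider \cite{Sch74}, which also underlies \cite[Section 5]{OS} and \cite[Section 5]{BO1}. Most of our work, in Sections 3 and 4, concerns odd $k$. In Section 5 we replace the inverse function theorem used in \cite{Iv18,OS} by a contraction estimate. This is in the spirit of \cite{FNRZ,SZ,OM}, but it is carried out in the Sobolev space $H^1$, where no smoothness is needed.

\section{Background material}

General references are \cite{Sch} for convex bodies and \cite{Sze} for Legendre polynomials. Throughout,
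\[d=n-1,\qquad j=n-i.\]
We denote by $\sigma$ the uniform probability measure on a sphere, and normalize mixed area measures so that $S_i(\B,\cdot)=\sigma$. Let $\pi_k$ be the projection onto the spherical harmonics of degree $k$. The operator $\Box=\mathrm{Id}+\frac1d\Delta_\Sp$ acts on them by $(1-k)(k+d)/d$, and $\Box h_K=S_1(K,\cdot)$.

If $\Phi\in\MV_i$ is non-trivial, some $\Phi K$ has positive mean width, so $a_0>0$. We always normalize $a_0=1$, that is, $\Phi\B=\B$. We write $T\mu=\mu\ast f$ and $A=\Box T$, so that $A$ has the multipliers $\lambda_k$. By Blaschke's selection theorem, $T\mu$ is a support function whenever $\mu$ is a weak limit of area measures of order $i$. The convolution of $f$ with a smooth, non-negative approximate identity is again a generating function. Hence we may assume that $f$ is smooth when estimating a multiplier.

We identify zonal functions with functions $z(t)$ of $t=u\cdot e\in[-1,1]$, where $e$ is a fixed pole, and put
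\[c=\sqrt{1-t^2},\qquad G=z-tz',\qquad L_iz=iG+c^2z''.\]
The Hessian of the $1$-homogeneous extension of $z$ has on $u^\perp$ the eigenvalues $G$, with multiplicity $n-2$, and $L_1z$ (see \cite[Lemma 5.3]{OS}). Moreover,
\begin{equation}\label{zonal}
d\,\Box z=L_dz=(d-i)G+L_iz,\qquad (c^iG)'=-tc^{i-2}L_iz .
\end{equation}
Since $L_it^l=-(l-1)(l+i)t^l+l(l-1)t^{l-2}$, the range of $L_i$ on polynomials has codimension one. By (\ref{zonal}), it consists of the polynomials $Q$ with
\begin{equation}\label{center}
\int_{-1}^1Q\,t\,c^{i-2}\,dt=0 .
\end{equation}

The Legendre polynomial $P=P_k^n$, with $P(1)=1$, satisfies
\begin{equation}\label{leg}
c^2P''-d\,tP'+sP=0,\qquad P'=\frac sd\,P_{k-1}^{n+2},\qquad s=k(k+n-2).
\end{equation}
Let $\nu_k^n[1],\nu_k^n[2],\ldots$ be the successive relative maxima of $|P_k^n|$ in $[0,1)$, counted from the right. Then $\nu_k^n[a]$ decreases in $a$ and in $k$ (see \cite{Sza}, \cite[Chapter 7]{Sze} and \cite[Proposition 5.1]{OS}). The explicit forms of $P_4^{n+2}$ and $P_6^{n+2}$ give
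\begin{equation}\label{nu}
\nu_4^{n+2}[1]=\tfrac{6}{(n+1)(n+6)},\quad \nu_4^{n+2}[2]=\tfrac{3}{(n+1)(n+3)},\quad \nu_6^{n+2}[3]=\tfrac{15}{(n+1)(n+3)(n+5)}.
\end{equation}

Finally, we need the moments
\[e_k(p)=\int_{\Sp^{p-1}}|u_1|^k\,d\sigma(u)=\frac{\Gamma(\frac p2)\Gamma(\frac{k+1}2)}{\Gamma(\frac12)\Gamma(\frac{p+k}2)} .\]
They are log-convex in $p$, and so
\begin{equation}\label{mom}
\Big(\frac{e_k(p+1)}{e_k(p)}\Big)^2\le\frac{e_k(p+2)}{e_k(p)}=\frac p{p+k}.
\end{equation}
The sequence $\sqrt p\,e_1(p)$ decreases. We also have two identities and the classical bounds for the Wallis ratio:
\begin{equation}\label{wallis}
e_3(p)=\frac{2e_1(p)}{p+1},\qquad e_1(p)e_1(p+1)=\frac2{\pi p},\qquad \frac\pi2\Big(p-\frac12\Big)\le\frac1{e_1(p)^2}\le\frac\pi2\,p .
\end{equation}

\section{Auxiliary Results}

For $k\ge3$, $i\ge2$ and $j\ge1$, define
\begin{equation}\label{beta}
\beta_k(i,j)=\sup\,|\lambda_k|\frac{e_k(j)}{e_k(n-1)}=\sup\,(k-1)\frac{|a_k|}{a_0}\frac{e_k(j)}{e_k(n+1)},
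\end{equation}
where the supremum runs over all non-trivial $\Phi\in\MV_i$ on $\R^n=\R^{i+j}$. We first compare different dimensions. (A reduction of the dimension is used in \cite{BO2} to study the regularity of $f$.)

\begin{lem}\label{mono}
The number $\beta_k(i,j)$ is non-increasing in $i$ and in $j$.
\end{lem}

\begin{pf}
Let $(i',j')$ be $(i,j-1)$ or $(i-1,j)$, with $i'\ge2$ and $j'\ge1$. Put $H=e^\perp$, and write points of $\Sp^{n-1}$ as $\omega\cos\theta+e\sin\theta$ with $\omega\in H$ and $|\theta|\le\pi/2$. For a body $K\subseteq H$, let $S'(K)$ be its area measure of order $i'$ in $H$.

In the first case, let $\mu_K$ be the product of $S'(K)$ and the probability measure proportional to $\cos^{j-2}\theta\,d\theta$. This is a fixed multiple of $S_i(K,\cdot)$. In the second case, let $\mu_K=S'(K)$, which is a fixed multiple of $\lim_{r\to\infty}r^{-1}S_i(K+r[o,e],\cdot)$. In both cases $T\mu_K$ is a support function $h$ which is symmetric with respect to $H$. Hence $x\mapsto h(x\cos\theta+|x|e\sin\theta)$ is sublinear on $H$, and
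\[h_{\Psi K}(\omega)=\int h(\omega\cos\theta+e\sin\theta)\cos^k\theta\,d\tau(\theta)\]
defines $\Psi\in\MV_{i'}$ on $H$. Here $\tau$ is the probability measure proportional to $\cos^{n-2}\theta\,d\theta$. Denote the multipliers of $\Psi$ by $a_l'$.

A homogeneous harmonic polynomial $Y$ of degree $k$ on $H$ is also harmonic on $\R^n$. Therefore,
\[\int_{\Sp^{n-2}}Yh_{\Psi K}\,d\sigma=\int_{\Sp^{n-1}}Yh\,d\sigma=a_k\int Y\,d\mu_K=a_k\frac{e_k(j)}{e_k(j')}\int Y\,dS'(K),\]
that is, $a_k'e_k(j')=a_ke_k(j)$. Now let $K=\B\cap H$. Then $h$ depends on $\theta$ only, $\int h\,d\tau=1$, and $h/\cos\theta$ increases with $|\theta|$. Chebyshev's integral inequality for the measure $\cos\theta\,d\tau$ gives
\[a_0'=\int h\cos^k\theta\,d\tau\le\frac{\int\cos^{k+1}\theta\,d\tau}{\int\cos\theta\,d\tau}=\frac{e_k(n+1)}{e_k(n)}.\]
If $a_k\ne0$, then $\Psi$ is non-trivial, and the last quotient in (\ref{beta}) is at least as large for $\Psi$ as for $\Phi$.
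\end{pf}

Next we evaluate $\Phi$ on prisms. Write $\R^n=W\oplus E_0\oplus F_0$, with orthogonal summands of dimensions $2$, $i-1$ and $j-1$. Let $w$ be a complex coordinate on $W$ and $r=|w|$. Let $\mu$ be the average, over the $k$th roots of unity $v\in W$, of the uniform probability measures on $\Sp^{n-1}\cap(\R_+v+F_0)$. It is the limit of the normalized $i$th area measures of products of a regular $k$-gon in $W$ with large cubes in $E_0$. Thus $h=T\mu$ is a support function, and
\begin{equation}\label{prism}
\int h\,d\sigma=1,\qquad \int h\,\mathrm{Re}\,w^k\,d\sigma=a_ke_k(j).
\end{equation}
Fix one $v$, and put $F=\R v+F_0$ and $E=F^\perp$. The uniform probability measure $\mu^\circ$ on $\Sp^{n-1}\cap F$ is the $i$th area measure of a ball in $E$. So $h^\circ=T\mu^\circ$ is a support function of the form $\phi(|x_E|,|x_F|)$, where $\phi$ is an unconditional seminorm on $\R^2$. The measures $\mu$ and $\mu^\circ$ have the same average under the rotations of $W$, and hence so do $h$ and $h^\circ$.

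Below, $g$ is a standard Gaussian vector in $\R^n$, and the $\chi_p$ are lengths of independent standard Gaussian vectors in $\R^p$.

\begin{lem}\label{polygon}
We have $\beta_k(i,j)\le1$. Moreover, $\beta_k(i,j)\le0.7$ if $j\ge2$, and $\beta_k(i,j)\le0.65$ if $j\ge5$.
\end{lem}

\begin{pf}
By Lemma \ref{mono}, we may take $i=2$ and $j\in\{1,2,5\}$. Let $\bar h$ be the mean of $h$ over the unit circle of $W$. Fix a non-zero $y\in W^\perp$, use polar coordinates $(r,\varphi)$ on $W$, and let $h_l(r)$ be the mean of $h(w+y)\cos l\varphi$ over $|w|=r$. Convexity gives $\partial_\varphi^2h+r\partial_rh\ge0$, and therefore
\[|rh_k'-k^2h_k|\le rh_0'\le r\bar h .\]
Integrating $(r^{-k^2}h_k)'$ over $[r,\infty)$ yields $|h_k(r)|\le r\bar h/(k^2-1)$. Since $\int r^{k+1}d\sigma=(k+1)e_k(n+1)\int r\,d\sigma$, it follows from (\ref{prism}) that
\[(k-1)|a_k|\frac{e_k(j)}{e_k(n+1)}\le\bar h\int r\,d\sigma=\frac{\E\,h(g_W)}{\E\,h(g)}=\frac{\E\,h^\circ(g_W)}{\E\,h^\circ(g)}.\]
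Symmetric planar bodies are zonoids, so $\phi$ is a limit of sums of functions $\max\{a|x_1|,b|x_2|\}$. Consequently,
\[\beta_k(2,j)\le\sup_{a,b\ge0}\frac{\E\max\{a|g_1|,b|g_2|\}}{\E\max\{a\chi_2,b\chi_j\}}=\sup_{a,b\ge0}\frac{\sqrt{2/\pi}\,\sqrt{a^2+b^2}}{\E\max\{a\chi_2,b\chi_j\}} .\]
The first quotient is at most $1$. If $j=2$ and $a^2+b^2=1$, the denominator equals $\sqrt{\pi/2}\,(a+b-ab)\ge\sqrt{\pi/2}\,(\sqrt2-\frac12)$. This gives the bound $0.7$.

For $j=5$ we use Jensen's inequality, $(\E\chi_5)^2>4.5$, and
\[\E\max\{\chi_2,x\}=\sqrt{\pi/2}+\int_0^x(1-e^{-y^2/2})\,dy\ge1.23\sqrt{1+x^2/4.5}.\]
On $[0,1]$, this inequality follows from $1.2533+0.14x^3\ge1.23+0.137x^2$. For $x\ge1$, compare derivatives, using $1-e^{-x^2/2}\ge x^2/(2+x^2)$. Finally, $\sqrt{2/\pi}/1.23<0.65$.
\end{pf}

For $k=3$ we need a bound which decays with the dimension.

\begin{lem}\label{triangle}
The numbers $B_q=(q+1)\beta_3(q,q)$ satisfy $B_2\le2.1$, $B_3\le2.24$, and $B_q\le2.36$ for all $q\ge2$.
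\end{lem}

\begin{pf}
The first bound follows from Lemma \ref{polygon}. Let $i=j=q$ and $\partial=\partial_1+\sqrt{-1}\,\partial_2$ on $W$. Then $\partial w=0$, and $|\partial^2h|\le\Delta_Wh$ by convexity. Gaussian integration by parts gives
\[|\E\,hw^3|=|\E\,w\,\partial^2h|\le\E\,r\Delta_Wh=\E\,(r-r^{-1})\,r\partial_rh .\]
On the right we may replace $h$ by $h^\circ$. Passing to the sphere and using (\ref{prism}), we obtain
\begin{equation}\label{tri1}
|\lambda_3|\,e_3(q)\le\frac2d\int\Big(r-\frac1{nr}\Big)\,r\partial_rh^\circ\,d\sigma .
\end{equation}

Put $\rho_1=|u_E|$ and $\rho_2=|u_F|$. Then
\[r^2=\rho_1^2\xi_1^2+\rho_2^2\xi_2^2,\qquad r\partial_rh^\circ=\xi_1^2\,\rho_1\partial_1\phi+\xi_2^2\,\rho_2\partial_2\phi,\]
where $\xi_1,\xi_2$ are coordinates of uniform points of $\Sp^{q-1}$, independent of each other and of $\rho_1$. The terms $\rho_l\partial_l\phi$ are non-negative, with sum $h^\circ$. Since $\E\xi_l^2=1/q$ and $\E\xi_l^4=3/(q(q+2))$, the measure $\eta=q\,r\partial_rh^\circ\,\sigma$ has mass one, and
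\[\int r^2\,d\eta\le\frac{3(1-y)}{q+2}+\frac yq,\qquad y=\int h^\circ\min\{\rho_1^2,\rho_2^2\}\,d\sigma .\]
The number $y$ does not change if $\phi$ is symmetrized in its two variables. The resulting norm has the symmetries of a square and mean $1$, so it is at least $1/\sqrt2$ on the unit circle. Also $\int\min\{\rho_1^2,\rho_2^2\}\,d\sigma\ge1/4$, because $\rho_1^2$ has a symmetric unimodal density on $[0,1]$. Hence $y\ge1/6$ and $\int r^2d\eta\le v_q:=\frac{8q+1}{3q(q+2)}$.

The function $r-1/(nr)$ is concave and increasing in $r^2$. So (\ref{tri1}), Jensen's inequality and (\ref{wallis}) give $\beta_3(q,q)\le\pi e_1(2q)\big(\sqrt{v_q}-1/(2q\sqrt{v_q})\big)$, and then
\[B_q^2\le\frac{169\pi}{96}\cdot\frac{(q+1)^2(q-\frac4{13})}{q(q+2)(q+\frac18)}\cdot\frac{q-\frac4{13}}{q-\frac14}.\]
The last two factors are less than $1$, and for $q=3$ their product is less than $0.9$.
\end{pf}

The last lemma of this section rests on Firey's construction \cite{Fir1} of bodies of revolution with a prescribed area measure.

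\begin{lem}\label{rev}
If $z$ is a polynomial with $L_iz\ge0$ on $[-1,1]$, then $L_1Az\ge0$ on $[-1,1]$.
\end{lem}

\begin{pf}
After adding a small constant, we may assume that $L_iz>0$. Then $G>0$ on $[-1,1]$, by (\ref{zonal}). Since $G'(0)=0$, there is a smooth $\phi$ with $\phi-t\phi'=G^{1/i}$, and $L_1\phi=\frac1iG^{1/i-1}L_iz>0$. Thus $\phi$ is the support function of a body $K$. Its $i$th area measure has the density $((d-i)G+L_iz)/d=\Box z$. Therefore $Az=h_{\Phi K}$ is a support function.
\end{pf}

\section{Spectral Gap}

In this section we prove Theorem \ref{gap}. For $k\ge3$, put
\begin{equation}\label{Lam}
\Lambda_k(i,j)=\sup\,i|\lambda_k|=i\,\beta_k(i,j)\frac{e_k(n-1)}{e_k(j)}.
\end{equation}
By Lemma \ref{polygon}, $\Lambda_k(i,j)\le C_nk^{-(i-1)/2}$. Hence it suffices to treat $k=2$ and to show that $\Lambda_k(i,j)<1$ for each $k\ge3$. We begin with the even multipliers.

\begin{prop}\label{two}
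We have $-i/d\le i\lambda_2\le j/d$, and $i\lambda_2=-1$ only for multiples of $\Pi$.
\end{prop}

\begin{pf}
For $M\in\K$, the number
\[\int(1-d\,t^2)\,dS_1(M,\cdot)=\int h_M\,((n+1)t^2-1)\,d\sigma\]
is a positive multiple of the Gaussian integral of the measure $\partial_e^2h_M$. So it is non-negative, and it vanishes only if $M$ has width zero in direction $e$. Take $h_M=h^\circ$, for which $S_1(M,\cdot)=A\mu^\circ$. We obtain
\[\frac1n+\lambda_2\Big(\int t^2\,d\mu^\circ-\frac1n\Big)\le\frac1d .\]
The choices $e\in E$ and $e\in F$ give the two bounds.

If $i\lambda_2=-1$, then $i=d$ and $M$ is a segment. This means that the even part of $f$ is a multiple of $|t|$. Hence $(AQ)(1)=Q(0)$ for all even polynomials $Q$. Let $k\ge3$ be odd and let $Q\ge|P_k^n|$ be even. Lemma \ref{rev}, applied to the solutions of $\Box z=Q\pm P_k^n$ and evaluated at $t=1$, gives $|\lambda_k|\le Q(0)$. As $Q(0)$ can be arbitrarily small, $f$ is even.
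\end{pf}

\begin{prop}\label{even}
If $k\ge4$ is even, then $\Lambda_k(i,j)<1$.
\end{prop}

\begin{pf}
Let $z=\frac d{d-s}P_k^n$, so that $L_dz=dP_k^n$ and $L_1z(1)=1$. Put $\ell_i=-\min L_iz$. Lemma \ref{rev}, applied to $\ell_i+iz$, shows that $\ell_i+i\lambda_kL_1z\ge0$. Once we know that $\ell_i<\ell_1$ and $0<\ell_1<1$, the claim follows from
\[-\ell_i\le i\lambda_k\le\ell_i/\ell_1 .\]

At a minimum point of $P_k^n$ we have $z'=0$ and $G=z>0$. Hence $L_1z<L_dz$ there, and $\ell_1>\ell_d>0$. Since $\ell_i$ is convex in $i$, we get $\ell_i<\ell_1$ for $2\le i\le d$.

Next, write $P_k^n(\cos\vartheta)=\sum_{l\ge0}c_l\cos l\vartheta$. By \cite[(4.9.19)]{Sze}, this function is a positive multiple of $\sum_{a=0}^k\alpha_a\alpha_{k-a}\cos(k-2a)\vartheta$, where $\alpha_a=\binom{a+n/2-2}{a}$. Thus $c_l\ge0$, $c_0>0$, $c_2\ge\frac43c_0$ and $c_4\ge\frac14c_2$. As $L_1z=z+\partial_\vartheta^2z$, we obtain, with $x=\cos2\vartheta$,
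\[\frac{s-d}d\,(1+L_1z)=\sum_lc_l(l^2-1)(1+\cos l\vartheta)\ge c_0(2+4x+10x^2)>0 .\]
Therefore $\ell_1<1$.
\end{pf}

For odd $k$ this argument fails, because $L_iz(-1)=-i$. We treat $k=3$ first.

\begin{prop}\label{three}
We have $\Lambda_3(i,j)<1$.
\end{prop}

\begin{pf}
If $j=1$, then $\Lambda_3\le ie_3(i)<ie_2(i)=1$. In general, (\ref{Lam}), (\ref{wallis}) and the monotonicity of $\sqrt p\,e_1(p)$ give
\[\Lambda_3(i,j)\le i\,\beta_3(i,j)\,\frac{j+1}n\sqrt{\frac j{n-1}} .\]
Let $2\le j\le i$. We use $n\sqrt{n-1}\ge(n-\frac12)^{3/2}$ and maximize over $i$. By Lemmas \ref{mono} and \ref{triangle},
\[\Lambda_3(i,j)\le\frac{2B_j}{3\sqrt3}\sqrt{\frac j{j-1/2}}<1 .\]
For $j=i+1$, the same lemmas give
\[\Lambda_3(i,i+1)\le B_i\,\frac{(i+2)\sqrt i}{(2i+1)\sqrt{2i+2}}<1 .\]
Indeed, the fraction decreases in $i$ and is less than $0.462$, $0.438$, $0.422$ for $i=2,3,4$.

Now let $j\ge i+2$ and $m=d-i$. The function $\frac m{m+2}c^{m+2}-c^m$ is a primitive of $mt^3c^{m-2}$. So (\ref{zonal}) and an integration by parts yield, for every polynomial $z$,
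\begin{equation}\label{cubic}
d\int_{-1}^1t^3\,\Box z\;c^{d-2}\,dt=-\frac2{j+1}\int_{-1}^1L_iz\;t\,c^d\,dt .
\end{equation}
Let $Q$ be an odd polynomial with $|Q|\le1$ which satisfies (\ref{center}), and let $z$ be an odd solution of $L_iz=iQ$. By Lemma \ref{rev}, applied to $1\pm z$, the polynomial $Q_1=L_1Az$ satisfies $|Q_1|\le1$. It also satisfies (\ref{center}) with $1$ in place of $i$. Replacing $z$ by $Az$ multiplies the left side of (\ref{cubic}) by $\lambda_3$. Using (\ref{cubic}) in the degrees $i$ and $1$, with $c$ as the variable on $t\ge0$, we get
\[\frac{i\lambda_3}{j+1}\int_0^1Q\,c^n\,dc=\frac1n\int_0^1Q_1\,c^n\,dc .\]
Under the constraints $|Q|\le1$ and $\int_0^1Q\,c^{i-1}dc=0$, the integral on the left is maximized by $\mathrm{sgn}(c^i-\frac12)$, with value $(1-2^{-(j+1)/i})/(n+1)$. Admissible polynomials come arbitrarily close to this value. Bounding the right side in the same way, we find
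\[\Lambda_3(i,j)\le\frac{(j+1)(1-2^{-n})}{n\,(1-2^{-(j+1)/i})}.\]
This is less than $1$ if $(i-1)2^{(j+1)/i}\ge i+j$. That condition holds for $(i,j)=(2,5)$. It holds for $j=i+2$ and $i\ge3$, because then $(\frac{i+1}{i-1})^i\le8$. It persists as $j$ increases, because $2^{1/i}\ge1+\frac1{2i}$. In the remaining case $(i,j)=(2,4)$, the bound is less than $0.997$.
\end{pf}

For odd $k\ge5$ we compare weighted $L^1$ norms of $L_iP_k^n$ and $L_1P_k^n$. Put
\[\kappa=\frac s{n+1}>k,\qquad b=\frac1{e_1(d)},\qquad \rho_i(\kappa)=\frac{i^{1+i/2}(\kappa+1)^{(\kappa+1)/2}}{(\kappa+i)^{(\kappa+i)/2}} .\]
Logarithmic differentiation shows that $\rho_i(\kappa)$ decreases in both $\kappa\ge5$ and $i\ge2$. Let $\Sigma=6$ if $k=5$, and $\Sigma=9+\frac{15(k-7)}{2(n+5)}$ if $k\ge7$. Finally, put
\[p_i=\Big(\frac{i^i}{(i+1)^{i+1}(1-b^{-2})^i}\Big)^{1/2},\quad X_i=\frac{i-1}{1.088}\Big(\frac1{2b}+\frac{2p_i}{1-i/s}\Big),\quad Z=\frac{\Sigma\sqrt\kappa}{(n+1)(n+3)} .\]

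\begin{lem}\label{crit}
If $k\ge5$ is odd and $\rho_i(\kappa)+X_iZ<1$, then $\Lambda_k(i,j)<1$.
\end{lem}

\begin{pf}
\emph{Step 1: the weights.} Let $m=d-i$ and $\psi_i(t)=c^m+mt\int_0^tc^{m-2}$ on $[0,1]$. Then $(\psi_i/t)'=-c^m/t^2$ and $\psi_i(1)=1/e_1(j)\le b$. Since $\psi_i'\le mt/c^2$, we have $\psi_i\le1-m\log c\le c^{-m}$. Hence $((\psi_i/t)^2)'\ge-2/t^3$, which integrates to
\begin{equation}\label{psi}
\psi_i^2\le c^2+t^2/e_1(j)^2 .
\end{equation}
In particular, $c^i\psi_i\le b\,c^i\sqrt{1-(1-b^{-2})c^2}\le bp_i$.

Suppose that $y$ is Lipschitz on $[0,1]$ and $y'/t$ is bounded. Since $(c^iy)'=-tc^{i-2}(iy-c^2y'/t)$, an integration by parts gives
\begin{equation}\label{mass}
\int_0^1(iy-c^2y'/t)\,\psi_i\,c^{i-2}\,dt=\int_0^1(d\,y-c^2y'/t)\,c^{d-2}\,dt .
\end{equation}
The right side does not depend on $i$. If $y=z_0-tz_0'$ for an even polynomial $z_0$, then $iy-c^2y'/t=L_iz_0$, and the right side is a fixed multiple of $\int z_0\,d\sigma$. So it does not change when $z_0$ is replaced by $Az_0$.

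From now on let $z=\frac d{d-s}P_k^n$, and put $I_i=\int_0^1|L_iz|\,\psi_i\,c^{i-2}dt$. Choose an even polynomial $z_0$ such that $L_iz_0\ge|L_iz|$, with arbitrarily small difference. Lemma \ref{rev}, applied to $z_0\pm z$, gives $L_1Az_0\ge|\lambda_kL_1z|$. Integrating and using (\ref{mass}), we obtain $|\lambda_k|I_1\le I_i$. It therefore suffices to prove that $iI_i<I_1$.

\emph{Step 2: a primitive.} Write $L_iz=iG-D$, where $D=-c^2z''$. By (\ref{leg}),
\[G(1)=1,\quad G'(1)=\kappa,\quad G-D/s=tP_{k-1}^{n+2},\quad (c^dD/t)'=-s\,c^dG/t^2 .\]
It follows that
\[\Theta_i=\frac{c^i\psi_iG}t-\frac{c^dD}{st}\]
satisfies $\Theta_i'=-L_iz\;\psi_i\,c^{i-2}$, $\Theta_i(1)=0$ and $\Theta_i(0)=P_{k-1}^{n+2}(0)$. Thus $I_i$ is the total variation of $\Theta_i$.

The odd polynomial $G=-t^2(z/t)'$ has a triple zero at $0$. By Rolle's theorem it has $N=(k-3)/2$ simple zeros in $(0,1)$. Let $\tau$ be the largest of them. By (\ref{zonal}) and a count of degrees, $L_iz$ has exactly one zero between any two consecutive zeros of $c^iG$ in $[0,1]$. Denote these zeros by $t_0>\tau>t_1>\cdots>t_N$; they depend on $i$. We split
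\[I_i=M_i+R_i,\qquad M_i=2\Theta_i(t_0),\qquad R_i=\int_0^\tau|L_iz|\,\psi_i\,c^{i-2}\,dt-\Theta_i(\tau).\]

\emph{Step 3: the main terms.} For real $a\ge1$, let $J(a)=\max_{[\tau,1]}c^aG$. As all zeros of $G$ are real, $tG'/G$ decreases on $(\tau,1]$, and so it is at least $\kappa$ there. At the maximum point of $c^aG$ we have $tG'/G=at^2/c^2$, and hence $c^2/t^2\le a/\kappa$. Consequently, $(\log J)'(a)=\log c\le\frac12\log\frac a{a+\kappa}$, which integrates to $iJ(i)\le\rho_i(\kappa)J(1)$.

For $a=i$ the maximum point is $t_0$. By (\ref{psi}) and (\ref{wallis}),
\[\frac{\psi_i(t_0)^2}{t_0^2}\le\frac\pi2\,j+\frac i5\le\frac\pi2\Big(d-\frac12\Big)\le b^2 .\]
Since $D(t_0)=iG(t_0)>0$, this gives $M_i\le2bJ(i)$. On the other hand, $\Theta_1'=(cG)'\psi_1/t$ and $\psi_1/t\ge b$, so $M_1\ge2bJ(1)$. Finally, $G$ is a convex function of $t^2$ on $[\tau,1]$, whence $G\ge1-\kappa c^2/2$ there. Taking $c^2=2/(3\kappa)$ bounds $J(1)$ from below, and we conclude that
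\begin{equation}\label{mainterm}
iM_i\le\rho_i(\kappa)M_1,\qquad M_1\ge1.088\,b/\sqrt\kappa .
\end{equation}

\emph{Step 4: the remainders.} Let $y=c^{-1}\int_t^\tau|(cG)'|$ on $[0,\tau]$, and $y=0$ on $[\tau,1]$. On $[0,\tau]$ we have $|G|\le y$ and $y-c^2y'/t=|L_1z|$. Hence $|L_iz|\le iy-c^2y'/t$ there. Since $\Theta_i(\tau)$ does not depend on $i$, (\ref{mass}) shows that
\begin{equation}\label{rem1}
R_i\le R_1 .
\end{equation}

At $t_a$, $1\le a\le N$, we have $D=iG$, and so $G/t=P_{k-1}^{n+2}/(1-i/s)$. Also $GG'>0$ there. Thus $t_a$ lies to the left of the $a$th largest critical point of $G$. That point is also the $a$th largest critical point of $P_{k-1}^{n+2}$, because $G'=-tz''$. Therefore,
\[|\Theta_i(t_a)|=c^i\Big(\psi_i-\frac is\,c^m\Big)\frac{|G|}t\le\frac{bp_i}{1-i/s}\,\nu_{k-1}^{n+2}[a].\]
By (\ref{nu}) and the monotonicity stated before it,
\[\sum_{a=1}^N\nu_{k-1}^{n+2}[a]\le\frac\Sigma{(n+1)(n+3)},\qquad|\Theta_i(0)|\le\frac{\Sigma/2}{(n+1)(n+3)} .\]
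Together with (\ref{mainterm}), this yields
\[(i-1)R_i\le(i-1)\Big(|\Theta_i(0)|+2\sum_{a=1}^N|\Theta_i(t_a)|\Big)\le X_iZM_1 .\]
By (\ref{mainterm}) and (\ref{rem1}), we arrive at $iI_i\le(\rho_i(\kappa)+X_iZ)M_1+R_1<I_1$.
\end{pf}

It remains to check that Lemmas \ref{polygon} and \ref{crit} together cover all cases.

\begin{prop}\label{odd}
If $k\ge5$ is odd, then $\Lambda_k(i,j)<1$.
\end{prop}

\begin{pf}
Suppose that $\Lambda_k(i,j)\ge1$, with $i\ge2$ minimal for the given $k$ and $j$. By (\ref{mom}),
\[\Lambda_k(2,j)\le2\beta_k(2,j)\sqrt{\frac j{j+k}},\qquad\Lambda_k(3,j)=3\beta_k(3,j)\frac j{j+k}.\]
If $i\in\{2,3\}$, Lemma \ref{polygon} first excludes $j\le4$. It then gives $j\ge k/0.69$ for $i=2$, and $j>k$ for $i=3$. If $i\ge4$, then $\Lambda_k(i-1,j)<1$, Lemma \ref{mono} and (\ref{mom}) give $\frac{n-2}{n-2+k}>(\frac{i-1}i)^2$, that is,
\begin{equation}\label{range}
n-2>k\,\frac{(i-1)^2}{2i-1}>k\,\frac{2i-3}4 .
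\end{equation}
So in every case $n\ge k+4$ and $n\ge2i+1$. If $i=2$, then also $n\ge10$.

We insert $b^2\ge\frac\pi2(n-\frac32)$ and $s\ge5(n+3)$ into the definition of $X_i$. For $i\ge4$, these imply $b^2-1\ge2.69\,i$ and $s\ge10i$, and we also use $i^i/(i+1)^{i+1}\le1/(2.718\,i)$. The result is
\[X_2\le0.92,\qquad X_3\le1.71,\qquad X_i\le1.8\,\frac{i-1}{\sqrt i}\le1.8\,\frac{n-3}{\sqrt{2n-2}}\quad(i\ge4).\]

If $k=5$, then $\kappa=5+\frac{10}{n+1}$, and both $Z$ and $Z(n-3)/\sqrt{n-1}$ decrease in $n\ge9$. If $k\ge7$, then $k\le n-4$ gives
\[Z\le\frac{(16.5n-37.5)\sqrt{2(n-3)(n-4)}}{(n+1)^{3/2}(n+3)(n+5)}\le0.164,\]
since the middle expression decreases in $n\ge11$. If $k\ge7$ and $i\ge5$, then (\ref{range}) gives $n\ge15$ and $k\le\frac9{16}(n-2)$. It follows that $\Sigma\le13.3$, $\kappa\le\frac{25}{16}k$ and $(i-1)k\le\frac{73}{32}(n-2)$. Hence, in this case,
\[X_iZ\le\frac{1.8\cdot13.3\,\sqrt{3.57(n-2)}}{(n+1)(n+3)}\le0.567 .\]
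We obtain the following bounds.
\[\begin{array}{c|c|c|c|c|c}
k&i&n&\kappa\ge&\rho_i(\kappa)\le&X_iZ\le\\\hline
5&2&10&5.9&0.893&0.094\\
5&2&11,\ldots,15&5.625&0.910&0.080\\
5&2&\ge16&5&0.953&0.041\\
5&3&9,\ldots,15&5.625&0.755&0.210\\
5&3&\ge16&5&0.823&0.076\\
5&\ge4&9,\ldots,15&5.625&0.623&0.331\\
5&\ge4&\ge16&5&0.703&0.188\\
\ge7&2&\ge11&7&0.833&0.151\\
\ge7&3&\ge11&7&0.639&0.281\\
\ge7&4&\ge11&7&0.491&0.443\\
\ge7&\ge5&\ge15&7&0.384&0.567
\end{array}\]
In each row, the last two entries add up to less than $1$. By Lemma \ref{crit}, this is a contradiction.
\end{pf}

Propositions \ref{two}, \ref{even}, \ref{three} and \ref{odd} complete the proof of Theorem \ref{gap}.

\section{Proof of the main result}

In this section, $C$ denotes positive constants which depend on $n$ only, and $B(u,r)=\{v\in\Sp^{n-1}:|v-u|<r\}$. We work with the $H^1$ norm
\[\|z\|^2=\int(z^2+|\nabla_\Sp z|^2)\,d\sigma .\]
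If $h_K=1+z$, then $\|z\|^2=\int q^2d\sigma$, where $q(u)=|\nabla h_K(u)-u|$. We first compare the area measures of a nearly spherical body with $\sigma$.

\begin{lem}\label{geom}
Let $K$ be of class $C^\infty_+$, with $h_K=1+z$ and $\|z\|_\infty\le1/20$. Put $\delta=\max q$. Then, for $0\le p\le d$, $u\in\Sp^{n-1}$ and $r>0$,
\begin{itemize}
\item[(i)] $\delta^2\le5\|z\|_\infty$ and $\delta^{d+2}\le C\|z\|^2$;
\item[(ii)] $\int q^2\,dS_p(K,\cdot)\le C\|z\|^2$;
\item[(iii)] $S_p(K,B(u,r))\le Cr^{d-p}(r+\delta)^p$.
\end{itemize}
\end{lem}

\begin{pf}
Write $x(u)=\nabla h_K(u)$. The first inequality follows from $|x(u)|\le1+\|z\|_\infty$ and $x(u)\cdot u\ge1-\|z\|_\infty$.

We claim that $q\ge q(u)/8$ on a subset of $B(u,q(u)/16)$ of measure at least $q(u)^d/C$. If $|z(u)|\ge q(u)/2$, this holds because $z$ is $\delta$-Lipschitz. Otherwise $|\nabla_\Sp z(u)|\ge q(u)/2$. In that case $(x(v)-x(u))\cdot(v-u)\ge0$ gives
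\[q(v)\ge\nabla_\Sp z(u)\cdot\frac{v-u}{|v-u|}-2|v-u| ,\]
and we take those $v$ for which $v-u$ makes an angle of at most $\pi/3$ with $\nabla_\Sp z(u)$. Applied at a maximum point of $q$, the claim proves (i).

Let $U_r=\{r\le q<2r\}$, and choose a maximal $r$-separated set $\{u_1,\ldots,u_N\}\subseteq U_r$. By the claim, $Nr^d\le C\sigma(q\ge r/8)$. For $v\in U_r\cap B(u_a,r)$, the boundary point $x(v)+v$ of $K+\B$ lies within distance $4r$ of $2u_a$. Hence
\[S_p(K,U_r)\le S_d(K+\B,U_r)\le CNr^d\le C\sigma(q\ge r/8).\]
Multiplying by $r^2$ and summing over dyadic $r$ gives (ii).

On $B(u,r)$, the support functions of $K$ and of $M=K\cap(u+(r+\delta)\B)$ coincide, and so do their area measures. Thus (iii) follows from Firey's estimate \cite{Fir2}, which states that $S_p(M,B(u,r))\le C(\mathrm{diam}\,M)^pr^{d-p}$ for every convex body $M$.
\end{pf}

The decay rate in Theorem \ref{gap} matches the growth allowed by (iii). This lets us linearize $\Phi$ at the ball, uniformly in $\Phi$.

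\begin{prop}\label{lin}
For every $\eta>0$ there is $\varepsilon=\varepsilon(n,\eta)>0$ with the following property. If $2\le i\le d$, $\Phi\in\MV_i$, $\Phi\B=\B$, and $h_K=1+z$ with $\|z\|_\infty<\varepsilon$, then
\[\|h_{\Phi K}-1-iAz\|\le\eta\|z\| .\]
\end{prop}

\begin{pf}
Hausdorff convergence implies $H^1$ convergence of support functions. So we may assume that $K$ is of class $C^\infty_+$, and also that $z\ne0$. In mixed area measures we omit the copies of $\B$. By multilinearity, the function to be estimated is $T\mu$, where
\begin{equation}\label{tele}
\mu=\sum_{p=0}^{i-1}\big(S(z,K[p])-S(z)\big)=\sum_{p=0}^{i-2}(i-1-p)\,S(z,z,K[p]).
\end{equation}
The density of $S(z,K[p])$ is $\mathrm{tr}(\mathcal N_p(\nabla_\Sp^2z+z\,\mathrm{Id}))$, where $\mathcal N_p$ is the normalized Newton tensor of $K$. This tensor is positive semi-definite and divergence free, and its trace is the density of $S_p(K,\cdot)$. Hence, for smooth $\phi$,
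\begin{equation}\label{parts}
\int\phi\,dS(z,K[p])=\int\big(\phi z\,\mathrm{tr}\,\mathcal N_p-\mathcal N_p(\nabla_\Sp\phi,\nabla_\Sp z)\big)\,d\sigma .
\end{equation}
We estimate $T\mu$ in three ranges of degrees.

\emph{Low degrees.} By the symmetry of mixed volumes, $\int\phi\,dS(z,z,K[p])=\int z\,dS(z,\phi,K[p])$. The analogue of (\ref{parts}) for this integral involves a tensor which lies between $\pm C\|\phi\|_{C^2}\mathcal N_p$. So (\ref{tele}) and Lemma \ref{geom} (ii) give $|\int\phi\,d\mu|\le C\|\phi\|_{C^2}\|z\|^2$. For fixed $N_0$, the part of $T\mu$ of degree less than $N_0$ therefore has norm at most $C(n,N_0)\|z\|^2$.

\emph{Intermediate degrees.} Let $\phi$ be a harmonic polynomial on $\R^n$ of degree less than $2N$. The interior estimates for harmonic functions give, for $u\in\Sp^{n-1}$,
\[\phi(u)^2+|\nabla\phi(u)|^2\le CN^{n+2}\int_{|x-u|<1/N}\phi^2\,dx .\]
The integral of $\phi^2$ over the shell $||x|-1|<1/N$ is at most $CN^{-1}\|\phi\|_{L^2(\sigma)}^2$. By Fubini's theorem and Lemma \ref{geom} (iii),
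\[\int(\phi^2+|\nabla_\Sp\phi|^2)\,dS_p(K,\cdot)\le CN^2(1+N\delta)^p\|\phi\|_{L^2(\sigma)}^2 .\]
Let $Q_N=\sum_{N\le k<2N}\pi_k$. By (\ref{tele}), (\ref{parts}), the Cauchy--Schwarz inequality and Lemma \ref{geom} (ii),
\[\|Q_N\mu\|_{L^2}\le CN(1+N\delta)^{(i-1)/2}\|z\| .\]
Theorem \ref{gap} gives $|a_k|\le Ck^{-2-(i-1)/2}$. Since $i\ge2$, it follows that
\[\|Q_NT\mu\|\le C(N^{-1}+\delta)^{1/2}\|z\| .\]

\emph{High degrees.} Let $h$ be $h_K$ or $h_{\Phi K}$. Both bodies lie in $C\B$. Let $h'$ be the convolution of $h$ with the zonal probability density proportional to $(1+t)^N$. Then $h'$ is a polynomial of degree at most $N$, and $\|h-h'\|_\infty\le CN^{-1/2}$. The measures $\Delta_\Sp h$ and $\Delta_\Sp h'$ have total variation at most $C$, so $\|h-h'\|^2\le CN^{-1/2}$. As the $\lambda_k$ are bounded, the part of $T\mu=h_{\Phi K}-1-iAz$ of degree greater than $\|z\|^{-8}$ has norm at most $C\|z\|^2$.

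We sum the intermediate estimate over dyadic $N$ between $N_0$ and $\|z\|^{-8}$. With Lemma \ref{geom} (i), we obtain
\[\frac{\|T\mu\|}{\|z\|}\le C(n,N_0)\|z\|+CN_0^{-1/2}+C\|z\|^{1/(d+2)}\log\frac1{\|z\|} .\]
Since $\|z\|^2\le5\varepsilon$, it suffices to choose first $N_0$ large and then $\varepsilon$ small.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Write $z_K=h_{\widehat K}-1$, so that $\pi_0z_K=\pi_1z_K=0$. The bodies $\widehat K$ form a compact set, on which $\|z_K\|$ is continuous and vanishes only at $\B$. Hence the sets $\{\|z_K\|<r\}$ form a base of neighborhoods of $\B$ in it. The Steiner point of $\Phi\widehat K$ is $o$, and by Proposition \ref{lin} its mean width is $2+o(\|z_K\|)$. So for every $\eta>0$ there is $r=r(n,\eta)>0$ such that
\begin{equation}\label{step}
\|z_{\Phi K}-iAz_K\|\le\eta\|z_K\|\qquad\mbox{whenever }\|z_K\|<r .
\end{equation}

(a) By Theorem \ref{gap}, $\theta=\sup_{k\ge2}i|\lambda_k|<1$. With $\eta=(1-\theta)/2$, (\ref{step}) gives
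\[\|z_{\Phi K}\|\le\frac{1+\theta}2\|z_K\|\qquad\mbox{whenever }\|z_K\|<r .\]
This can be iterated, so $\|z_{\Phi^lK}\|$ decays exponentially. By Lemma \ref{geom} (i) and approximation, so does $\|z_{\Phi^lK}\|_\infty$. If $\Phi^lK$ is homothetic to $K$, then $z_{\Phi^lK}=z_K$, which forces $z_K=0$. For $i\le n-2$, we may replace $\theta$ by $\max\{\theta_n,\frac{n-2}{n-1}\}$, so that $r$ depends on $n$ only.

(b) The mean width of $g\B$ is a proper function of $g\in\mathrm{SL}(n)$, which is minimal exactly on $\mathrm{SO}(n)$. If $d_H(K,\B)<\varepsilon$, the mean width of $gK$ differs from it by a factor between $1-\varepsilon$ and $1+\varepsilon$. It therefore attains its minimum at some $g$ close to $\mathrm{SO}(n)$. As $\Pi^2$ commutes with $\mathrm{SL}(n)$, we may replace $K$ by $gK$. The vanishing of the first variation of the mean width then means that $\pi_2z_K=0$. Applying (\ref{step}) twice, and using $i|\lambda_2|=1$, we get
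\[\|z_K\|=\|z_{\Pi^2K}\|\le(\theta_n^2+2\eta+\eta^2)\|z_K\| .\]
For small $\eta$ this forces $z_K=0$. So the original body is an ellipsoid.
\end{pf}

\begin{pf}[Proof of Corollary \ref{iso}]
We use class reduction, as in \cite[Proposition 1]{OS} and \cite{OM}. We may assume that $r$ was chosen so small that all iterates of $K$ have interior points. Since $T$ is self-adjoint,
\[\int h_{\Phi K}\,dS_i(\Phi K,\cdot)=\int h_{\Phi^2K}\,dS_i(K,\cdot).\]
Minkowski's inequality for intrinsic volumes (see \cite[Chapter 7]{Sch}) turns this into
\[V_{i+1}(\Phi K)^{i+1}\ge V_{i+1}(\Phi^2K)\,V_{i+1}(K)^i,\]
with equality only if $\Phi^2K$ and $K$ are homothetic. Thus the quotient in the corollary, which is invariant under homotheties, does not increase along the sequence $\Phi^lK$. By Theorem \ref{main} and continuity, it tends to its value at $\B$. If equality holds in the corollary, then $\Phi^2K$ is homothetic to $K$, and so $K$ is a ball.
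\end{pf}

\end{document}
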